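\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Linear Rank-Width and Path-Width Are W[1]-Hard\\
Parameterized by Rank-Width and Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender and Kloks showed that path-width can be computed in polynomial time on graphs
of tree-width at most $k$. Jeong, Kim, and Oum showed the same for linear rank-width on
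graphs of rank-width at most $k$. In both algorithms the degree of the polynomial grows
with $k$. We prove that both problems are W[1]-hard with parameter $k$, and that neither
can be solved in time $f(k)n^{o(k)}$ unless the Exponential Time Hypothesis fails.

We also realize the connectivity function of the cycle matroid of every connected cubic
graph as the cut-rank function of a circle graph. With a recent theorem of Bonnet, this
shows that the rank-width of circle graphs is NP-hard to compute, and even to approximate
within any constant factor. These results answer two problems in Oum's survey on
rank-width.
\end{abstract}

\section{Introduction}

Linear rank-width is the variant of rank-width \cite{OS2006} in which the decomposition
tree is replaced by a linear order of the vertices. It is related to rank-width as
path-width is related to tree-width. Rank-width and linear rank-width are NP-hard to
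compute, but both are fixed-parameter tractable when the parameter is the answer; see
\cite{KO2026,JKO2017}. For rank-width at most two, Oum \cite{Oum2026} recently obtained a
practical algorithm together with complete lists of obstructions. Much less is known about
the structure that an input must have for a \emph{large} width to be computable. Oum's
survey \cite[Section~3]{Oum2017} records two problems of this kind.

The first asks whether linear rank-width is fixed-parameter tractable when the parameter
is rank-width. Adler, Kant\'e, and Kwon \cite{AKK2017} computed the linear rank-width of
graphs of rank-width at most one in polynomial time. Jeong, Kim, and Oum \cite{JKO2017}
did so for rank-width at most $k$, with a polynomial whose degree depends on $k$. The
corresponding problem for path-width is older. Path-width can be computed in linear time
on trees \cite{EST1994}, and Bodlaender and Kloks \cite{BK1996} gave a polynomial-time
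algorithm for graphs of tree-width at most $k$, again with degree depending on $k$.
Groenland, Joret, Nadara, and Walczak \cite{GJNW2023} found an
$O(k\sqrt{\log k})$-approximation that runs in time polynomial in the input size. To our
knowledge, it has remained open whether the exact value can be found in time
$f(k)n^{O(1)}$.

The difficulty in proving hardness is that the answer is small: an $n$-vertex graph of
tree-width $k$ has path-width $O(k\log n)$, and the same bound relates linear rank-width
to rank-width. The closest hardness results are for weighted trees, by Monien and
Sudborough \cite{MS1988} for cut-width and by Mihai and Todinca \cite{MT2009} for
path-width. Their weights grow with the input, and replacing a heavy vertex by a clique
destroys the bound on tree-width.

We use weights of two different kinds. A \emph{wire} has weight one or two, and
contributes to the width over a long interval. An \emph{item} may be very heavy, but
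contributes only at one point. An item of weight $h$ can be simulated by a graph of
tree-width $O(k)$ with $k2^{O(1+h/k)}$ vertices, so weights of order $k\log n$ are
affordable. It remains to encode $k\log n$ bits with constant width per bit, in a system
of wires of constant tree-width. We do this with decision trees that are connected only
at their roots. Each tree is forced to hold one root-to-leaf path open in the middle of
the layout. Different trees compare the bits along their paths by competing for the
available width, so these comparisons add no edges to the graph.

The second problem \cite[Question~1]{Oum2017} asks whether the rank-width of a circle
graph can be computed in polynomial time. As the survey explains, the answer is yes for
bipartite circle graphs, by the algorithm of Seymour and Thomas \cite{ST1994} for planar
branch-width. We show that the general problem contains the computation of branch-width
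for all cubic graphs.

We now state the results. Throughout, $n$ is the number of vertices of the input graph.

\begin{theorem}\label{thm:pw}
Given a graph $G$, a tree-decomposition of $G$ of width at most $k$, and an integer $w$,
deciding whether $G$ has path-width at most $w$ is \textup{W[1]}-hard with parameter $k$.
Unless the Exponential Time Hypothesis fails, it cannot be done in time $f(k)n^{o(k)}$
for any function $f$.
\end{theorem}

\begin{theorem}\label{thm:lrw}
Given a graph $G$, a rank-decomposition of $G$ of width at most $k$, and an integer $w$,
deciding whether $G$ has linear rank-width at most $w$ is \textup{W[1]}-hard with
parameter $k$. Unless the Exponential Time Hypothesis fails, it cannot be done in time
$f(k)n^{o(k)}$ for any function $f$. Both statements hold even for bipartite graphs of
tree-width at most $k$.
\end{theorem}

\begin{theorem}\label{thm:circle}
For every fixed $\alpha\geq1$, it is \textup{NP}-hard to approximate the rank-width of a
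circle graph within a factor of $\alpha$.
\end{theorem}

Theorems~\ref{thm:pw} and~\ref{thm:lrw} use only classical results.
Theorem~\ref{thm:circle} also uses a theorem from a recent preprint of Bonnet
\cite{Bonnet2026}, stated below as Theorem~\ref{thm:bonnet}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Path-width and interval models.}
Graphs have finitely many vertices and no loops or parallel edges. An \emph{interval
model} of $G$ assigns a nonempty interval of integers to each vertex so that adjacent
vertices receive intersecting intervals. The \emph{bag} at $i$ is the set of vertices
whose intervals contain $i$. Let $\theta(G)$ be the minimum, over all interval models, of
the largest size of a bag. The \emph{path-width} of $G$ is $\pw(G)=\theta(G)-1$. We use
two elementary facts. Pairwise intersecting intervals have a common point (the
\emph{Helly property}), and the union of the intervals of a connected subgraph is an
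interval. A \emph{tree-decomposition} is defined like an interval model, with subtrees of
a tree in place of intervals. Its width is its largest bag size minus one.

\paragraph{Rank-width and linear rank-width.}
Let $g$ be a function on the subsets of a finite set $V$ with $g(X)=g(V\setminus X)$. In
a subcubic tree with leaf set $V$, each edge separates some set $X$ from $V\setminus X$.
The width of the tree is the largest value $g(X)$ arising in this way, and the
\emph{branch-width} $\bw(g)$ is the least width of such a tree.

Write $A(G)$ for the adjacency matrix of $G$ over $\Ftwo$. The \emph{cut-rank}
$\rho_G(X)$ is the rank of its submatrix with rows $X$ and columns $V(G)\setminus X$. For
$g=\rho_G$ the trees above are \emph{rank-decompositions}, and the \emph{rank-width} is
$\rw(G)=\bw(\rho_G)$. The \emph{linear rank-width} $\lrw(G)$ is the minimum, over all
orders $v_1,\ldots,v_n$ of $V(G)$, of $\max_i\rho_G(\{v_1,\ldots,v_i\})$.

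A tree-decomposition of width $k$ yields a rank-decomposition of width at most $k+1$ in
polynomial time; compare \cite{Oum2008}. Indeed, attach each vertex as a leaf to a node
whose bag contains it, duplicate nodes to make the tree subcubic, and prune unused
branches. For each resulting cut, some bag meets all edges of $G$ that cross the cut.

\paragraph{Matroid connectivity.}
The \emph{connectivity function} of a matroid on $E$ with rank function $r$ is
$X\mapsto r(X)+r(E\setminus X)-r(E)$. For a family of vectors, this is the dimension of
the intersection of the spans of $X$ and $E\setminus X$. The \emph{fundamental graph} of a
family of binary vectors, with respect to a basis chosen from the family, joins each
remaining member to the basis members of which it is the sum.

\begin{proposition}[Oum \cite{Oum2005}]\label{prop:fundamental}
The connectivity function of a binary matroid equals the cut-rank function of each of its
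fundamental graphs.
\end{proposition}

For $X\subseteq E(G)$, let $\partial X$ be the set of vertices incident with edges of both
$X$ and $E(G)\setminus X$. The branch-width $\bw(G)$ is the branch-width of
$X\mapsto\abs{\partial X}$. Let $\kappa(X)$ be the number of components of the subgraph
formed by the edges of $X$ and their ends. If $G$ is connected, then its cycle matroid has
the connectivity function
\[
 \mu_G(X)=\abs{\partial X}-\kappa(X)-\kappa(E(G)\setminus X)+1.
\]

\begin{theorem}[Hicks and McMurray \cite{HM2007}; Mazoit and Thomass\'e \cite{MT2007}]
\label{thm:graphic}
If a connected graph $G$ contains a cycle, then $\bw(\mu_G)=\bw(G)-1$.
\end{theorem}

\paragraph{Hard problems.}
Deciding whether a graph has a clique of size $r$ is W[1]-hard with parameter $r$
\cite{DF1995}. The \emph{Exponential Time Hypothesis} asserts that, for some $\delta>0$,
3-SAT with $N$ variables cannot be solved in time $O(2^{\delta N})$. The sparsification
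lemma and the usual replacement of a variable by a cycle of implications give the
following form.

\begin{proposition}[Impagliazzo, Paturi, and Zane \cite{IPZ2001}; Tovey \cite{Tovey1984}]
\label{prop:eth}
Assume the Exponential Time Hypothesis. Then there is $\delta>0$ such that satisfiability
cannot be decided in time $O(2^{\delta N})$ for $N$-variable CNF formulas in which each
clause has at most three literals and each variable occurs at most three times.
\end{proposition}

\begin{theorem}[Bonnet \cite{Bonnet2026}]\label{thm:bonnet}
For every fixed $\alpha>1$, approximating the branch-width of a cubic bipartite graph
within a factor of $\alpha$ is \textup{NP}-hard.
\end{theorem}

\section{Networks with capacities}\label{sec:networks}

A \emph{network} consists of a finite set of \emph{items} and a finite family of
\emph{wires}. Each item $v$ has a nonnegative integer \emph{capacity} $c(v)$. Each wire is
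a nonempty set of items and has a positive integer \emph{weight}. Given a linear order of
the items, a wire \emph{covers} $v$ if it has members $u,u'$ with $u\leq v\leq u'$. The
\emph{load} of $v$ is the total weight of the wires covering it. The order is
\emph{feasible} if no load exceeds the corresponding capacity.

The \emph{wire graph} has, for each wire, as many vertices as the weight of that wire. Two
distinct vertices are adjacent if their wires have an item in common. For an item $v$, let
$Q_v$ be the clique formed by the vertices of the wires containing $v$.

We enforce a small capacity at $v$ by attaching a graph of large path-width to $Q_v$. The
next lemma supplies these graphs. Its proof is the three-branch argument of Parsons
\cite{Parsons1978}.

\begin{lemma}[Towers]\label{lem:tower}
For integers $q\geq1$ and $h\geq0$, there is a graph $T_{q,h}$ with $\theta(T_{q,h})=h$
that has at most $q3^{\lceil h/q\rceil}$ vertices and a tree-decomposition with bags of
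size at most $2q$.
\end{lemma}

\begin{proof}
For $h=0$, take the graph with no vertices. Otherwise write $h=(d-1)q+r$ with
$1\leq r\leq q$. In the complete ternary tree with $d$ levels, replace the root by a
clique of size $r$ and every other node by a clique of size $q$. Call these cliques
\emph{blocks}, and join the blocks of adjacent nodes completely. The bound on the number
of vertices is immediate. Each block together with its parent block gives a bag of the
required tree-decomposition.

We prove $\theta(T_{q,h})=h$ by induction on $d$. The case $d=1$ is a complete graph. If
$d>1$, deleting the root block leaves three copies of $T_{q,h-r}$. Placing their models
side by side and adding the root block to every bag gives the upper bound.

For the lower bound, take any interval model and replace the intervals in each block by
their intersection. By the Helly property this is still an interval model, and now every
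bag is a union of blocks. Each of the three copies has $h-r$ of its vertices in a common
bag. Number the copies so that these bags are at $i_1\leq i_2\leq i_3$. Deleting the
second copy leaves a connected graph whose intervals cover $i_1$ and $i_3$, and hence
$i_2$. So the bag at $i_2$ contains a further block, which has size at least $r$.
\end{proof}

\begin{lemma}[Realization]\label{lem:realize}
Consider a network with capacities at most $W$. Obtain $G$ from its wire graph by adding,
for every item $v$, a copy $T^v$ of $T_{q,W-c(v)}$ joined completely to $Q_v$. Then
$\theta(G)\leq W$ if and only if the network has a feasible order.
\end{lemma}

\begin{proof}
Given a feasible order, assign consecutive disjoint nonempty intervals $J_v$ to the items
in this order, and place an optimal model of $T^v$ inside $J_v$. Give each vertex of a
wire the union of the intervals $J_v$ over the items that the wire covers. This is an
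interval model of $G$. A bag in $J_v$ has at most $W-c(v)$ vertices of $T^v$ and at most
$c(v)$ other vertices.

Conversely, take an interval model with bags of size at most $W$. For each item $v$,
choose $W-c(v)$ vertices of $T^v$ that lie in a common bag. Their intervals and those of
$Q_v$ intersect pairwise, so they have a common point $i_v$. Order the items by $i_v$,
breaking ties arbitrarily. If a wire has members $u,u'$ with $u\leq v\leq u'$, then the
intervals of its vertices contain $i_u$ and $i_{u'}$, and hence $i_v$. The bag at $i_v$
has room for only $c(v)$ such vertices, so the order is feasible.
\end{proof}

\section{The decision-tree network}\label{sec:construction}

\subsection{Table systems}

A \emph{table system} consists of Boolean variables $x_1,\ldots,x_m$ and a family of
constraints. Each constraint is given by a nonempty set of variables, its \emph{scope},
and a complete truth table. Every variable must belong to the scopes of exactly two
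constraints. The \emph{size} of the system is the total number of rows in its tables,
which is at least $m$.

A system is \emph{spaced} if no scope contains two variables with consecutive indices. To
make a system spaced, insert a new variable after each old one, and give each new variable
two unary constraints that are always true. This preserves satisfiability, doubles $m$,
and multiplies the size by at most five.

\subsection{Items, wires, and capacities}

Fix a spaced table system with $m$ variables. For a constraint with scope
$x_{j_1},\ldots,x_{j_d}$, where $j_1<\cdots<j_d$, take a complete binary tree of depth
$d$. The nodes at depth $i-1$ \emph{read} $x_{j_i}$, and the children of an inner node $t$
are $t[0]$ and $t[1]$. The leaves correspond to assignments to the scope. A leaf is
\emph{rejecting} if its assignment violates the constraint. For each variable, number its
two constraints $0$ and $1$. If $t$ reads that variable, let $\varepsilon(t)$ be the
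number of the constraint to which $t$ belongs.

The items are the nodes of all these trees and, for each inner node $t$, eight further
items
\[
 a^\sigma_{t,h},\quad b^\sigma_{t,h}\qquad(h\in\{1,2\},\ \sigma\in\{0,1\}),
\]
called the \emph{tips} of $t$. One wire $H$, of weight two, consists of all roots. Each
inner node $t$ \emph{owns} the following eight wires, of total weight $12$.
\begin{center}
\begin{tabular}{@{}llc@{}}
\toprule
wire & members & weight\\
\midrule
$A^\sigma_{t,1}$ \ $(\sigma\in\{0,1\})$ &
  $t,\ a^\sigma_{t,1},\ b^\sigma_{t,1},\ t[\sigma]$ & $2$\\[2pt]
$A^0_{t,2}$ & $t,\ a^0_{t,2},\ b^0_{t,2},\ t[0],\ t[1]$ & $2$\\[2pt]
$A^1_{t,2}$ & $t,\ a^1_{t,2},\ b^1_{t,2}$ & $2$\\[2pt]
$B^\sigma_{t,h}$ \ $(h\in\{1,2\},\ \sigma\in\{0,1\})$ & $t,\ b^\sigma_{t,h}$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The wire $A^\sigma_{t,h}$ is \emph{thick} and its tip is $a^\sigma_{t,h}$. The wire
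$B^\sigma_{t,h}$ is \emph{thin} and its tip is $b^\sigma_{t,h}$. Two wires whose names
differ only in the superscript form a \emph{pair}.

Put $\lambda_{j,h}=12(j-1)+6(h-1)$. If $t$ reads $x_j$, then
\[
 c(a^\sigma_{t,h})=\lambda_{j,h}+2+2\varepsilon(t),\qquad
 c(b^\sigma_{t,h})=
 \begin{cases}
  \lambda_{j,h}+5&\text{if }\sigma=\varepsilon(t),\\
  \lambda_{j,h}+6&\text{otherwise.}
 \end{cases}
\]
Rejecting leaves have capacity $12m$. All other nodes have capacity $W=24m+2$.

The intended behavior is as follows. A node in the middle of the order must send the two
wires of each of its pairs in opposite directions. One of its children then lies on a
thick wire going left and a thick wire going right, and this keeps the child in the
middle. The other child lies on two thick wires going the same way, so its whole subtree
can be moved to that side. The thin wires force the two middle nodes that read a variable
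to make the same choice.

\section{Completeness and correctness}\label{sec:correctness}

\subsection{From an assignment to an order}

\begin{proposition}\label{prop:complete}
If the table system is satisfiable, then its network has a feasible order.
\end{proposition}

\begin{proof}
Let $(\xi_1,\ldots,\xi_m)$ be a satisfying assignment. It determines a root-to-leaf path
in every tree. Call the nodes of these paths \emph{active}, and let $Z$ list them in any
order. Define a list $D(u)$ for every node $u$ recursively. If $u$ is a leaf, then $D(u)$
is just $u$. Otherwise it consists of $u$, its eight tips, $D(u[0])$, and $D(u[1])$. Every
wire owned by $u$ is contained in $D(u)$.

For each $j$, let $p_0,p_1$ be the two active nodes reading $x_j$, with
$\varepsilon(p_i)=i$. The list
\[
 S^\sigma_{j,h}=\bigl(a^\sigma_{p_0,h},\ a^\sigma_{p_1,h},\
 b^\sigma_{p_\sigma,h},\ b^\sigma_{p_{1-\sigma},h}\bigr)
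\]
has the capacities
\begin{equation}\label{eq:steps}
 \lambda_{j,h}+2,\quad\lambda_{j,h}+4,\quad\lambda_{j,h}+5,\quad\lambda_{j,h}+6.
\end{equation}
Writing concatenation as juxtaposition, put
\[
 L_j=S^{1-\xi_j}_{j,1}\,S^0_{j,2}\,D(p_0[1-\xi_j])\,D(p_1[1-\xi_j]),
 \qquad
 R_j=S^{\xi_j}_{j,1}\,S^1_{j,2}.
\]
Our order is $L_1\cdots L_m$, followed by $Z$, followed by the reverse of
$R_1\cdots R_m$. It lists every item once.

The wire $H$ lies inside $Z$. Every wire owned by an active node has one extreme member at
its tip and the other in $Z$. To see this, note that each $b$-tip lies between the
corresponding $a$-tip and $Z$, and that the inactive child $p_i[1-\xi_j]$ lies between $Z$
and the tips of both $A^{1-\xi_j}_{p_i,1}$ and $A^0_{p_i,2}$. It follows that the loads on
each list $S^\sigma_{j,h}$ are exactly the numbers in \eqref{eq:steps}. The loads in $Z$
are at most $24m+2$, because there are $2m$ active inner nodes. No active leaf is
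rejecting, so these loads are allowed.

It remains to consider an inactive node $u$ listed in $L_j$, together with its tips if it
has any. Let $d$ be the number of inactive inner nodes among $u$ and its ancestors. The
wires of active nodes contribute $12j$ to the loads in question. The only other wires that
can contribute are owned by those $d$ nodes. So the loads are at most $12(j+d)$. This is
at most $12m$, and hence at most the capacity of $u$. If $u$ has tips, then $d\geq1$.
Since the system is spaced, $u$ then reads a variable of index at least $j+2d$, and its
tips have capacity at least $12(j+2d-1)\geq12(j+d)$.
\end{proof}

\subsection{From an order to an assignment}

Fix a feasible order. We read it from the outside inward. The \emph{arm} of a wire other
than $H$ is the closed interval between its tip and its owner. A wire covers every item on
its arm, and possibly others. The \emph{hull} of a set of items is the smallest interval
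containing it.

A \emph{frame of level $\lambda$} is a tuple $(K,\cE,\ell,r)$ as follows. The set $K$
consists of nodes and contains all roots. The family $\cE$ is a union of pairs with owners
in $K$, and has total weight $2\lambda$. If $\cE$ is empty, then $\ell=-\infty$ and
$r=+\infty$. Otherwise $\ell$ and $r$ are items of capacity at most $\lambda$. We require:
\begin{enumerate}[label=(F\arabic*)]
\item Every node of $K$ lies strictly between $\ell$ and $r$.
\item Every pair in $\cE$ consists of a \emph{left} wire, with tip at most $\ell$, and a
\emph{right} wire, with tip at least $r$.
\item Every node of $K$ that is not a root belongs to a thick left wire and a thick right
wire of $\cE$, both owned by its parent.
\end{enumerate}
In particular, $K$ is closed under taking parents. The roots, with $\cE=\varnothing$, form
a frame of level zero.

\begin{lemma}[Loads in a frame]\label{lem:frame}
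Let $(K,\cE,\ell,r)$ be a frame of level $\lambda$.
\begin{enumerate}[label=\rm(\alph*)]
\item Only the left wires of $\cE$ cover $\ell$, and only the right wires of $\cE$ cover
$r$.
\item Suppose that $\ell<v<r$ and that $v$ owns no wire of $\cE$. Then the wires of $\cE$
whose arms contain $v$ have total weight $\lambda$.
\item If, in addition, $v$ lies in the hull of $K$, then the wires of $\cE\cup\{H\}$
covering $v$ have total weight at least $\lambda+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial if $\cE$ is empty. Otherwise the left wires all cover $\ell$ and have
total weight $\lambda\geq c(\ell)$, so no other wire covers $\ell$. The same argument
applies to $r$. In (b), the item $v$ lies on exactly one arm of each pair.

For (c), the hull of $K$ is the union of the hull of the roots and the closed intervals
between the other nodes of $K$ and their parents. If $v$ lies in the hull of the roots,
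then $H$ covers $v$. Otherwise $v$ is covered by both thick wires supplied by (F3) for
some node. Their arms meet only at their owner, which is not $v$. So one of them was not
counted in (b).
\end{proof}

By (a), a wire outside $\cE$ whose owner is in $K$ has all its members strictly between
$\ell$ and $r$. Thus (b) applies to its tip, and so does (c) if the tip is in the hull of
$K$. We use this in the next two proofs. The two \emph{sides} are the set of items before
the hull of $K$ and the set of items after it.

\begin{lemma}[Thick pairs]\label{lem:thick}
Let $(K,\cE,\ell,r)$ be a frame of level $\lambda$. Suppose that a thick pair outside
$\cE$ has its owner in $K$, and that its tips have capacity $\lambda+2$. Then adding this
pair to $\cE$, with its tips as the new $\ell$ and $r$, gives a frame of level
$\lambda+2$.
\end{lemma}

\begin{proof}
A tip in the hull of $K$ would have load at least $\lambda+4$, by
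Lemma~\ref{lem:frame}(c) and the weight of its own wire. If both tips were on the same
side, then the one nearer to $K$ would be covered by both wires of the pair. By
Lemma~\ref{lem:frame}(b) its load would again be at least $\lambda+4$. So one tip lies
between $\ell$ and the hull, and the other between the hull and $r$. The conditions for a
frame follow.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $(K,\cE,\ell,r)$ be a frame of level $\lambda=\lambda_{j,h}$. Suppose that
$p_0,p_1\in K$ read $x_j$, that $\varepsilon(p_i)=i$, and that none of the eight wires
$A^\sigma_{p_i,h}$, $B^\sigma_{p_i,h}$ with $i,\sigma\in\{0,1\}$ belongs to $\cE$. Then
adding these wires, and changing $\ell$ and $r$, gives a frame of level $\lambda+6$.
Moreover, $a^\sigma_{p_0,h}$ and $a^\sigma_{p_1,h}$ lie on the same side for each
$\sigma$.
\end{lemma}

\begin{proof}
We omit the subscript $h$. Apply Lemma~\ref{lem:thick} to the thick pair of $p_0$ and then
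to that of $p_1$. We work in the resulting frame of level $\lambda+4$.

Consider $b^\sigma_{p_i}$, which has capacity at most $\lambda+6$. The wires counted in
Lemma~\ref{lem:frame}(b) and its own thin wire give it load at least $\lambda+5$, so no
further wire of weight two covers it. By Lemma~\ref{lem:frame}(c), it lies outside the
hull of $K$. It also lies on the same side as $a^\sigma_{p_i}$. Otherwise it would not be
on the arm of $A^\sigma_{p_i}$, and this wire, which contains it, would be a further wire
of weight two.

Each side therefore contains one of $b^0_{p_0},b^1_{p_0}$ and one of
$b^0_{p_1},b^1_{p_1}$. Of the two on a given side, the one nearer to $K$ is covered by two
of the new thin wires, and so has load at least $\lambda+6$. Since $b^0_{p_0}$ and
$b^1_{p_1}$ both have capacity $\lambda+5$, they lie on opposite sides. This proves the
last assertion. Finally, add the four thin wires, and take the nearer of the two $b$-tips
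on each side as the new $\ell$ and $r$. This gives a frame of level $\lambda+6$.
\end{proof}

\begin{proposition}\label{prop:sound}
If the network has a feasible order, then the table system is satisfiable.
\end{proposition}

\begin{proof}
For $j=0,\ldots,m$, we find values $\xi_1,\ldots,\xi_j$ and a frame of level $12j$ with
two properties. In each tree, $K$ is the path that starts at the root and follows these
values for as long as they are defined. The family $\cE$ consists of the wires owned by
the nodes of $K$ that read one of $x_1,\ldots,x_j$. For $j=0$, take the frame formed by
the roots.

Suppose that this has been done for $j-1$. In the two trees whose scopes contain $x_j$,
the paths end at nodes $p_0,p_1$ reading $x_j$, with $\varepsilon(p_i)=i$. Apply
Lemma~\ref{lem:compare} with $h=1$ and then with $h=2$ to obtain a frame of level $12j$.
Choose $\xi_j$ so that one of $A^{\xi_j}_{p_0,1}$ and $A^0_{p_0,2}$ is a left wire and the
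other is a right wire. By the last assertion of Lemma~\ref{lem:compare}, the same holds
with $p_1$ in place of $p_0$.

Thus each child $p_i[\xi_j]$ belongs to a thick left wire and a thick right wire owned by
$p_i$. By Lemma~\ref{lem:frame}(a), the left wire does not cover $r$ and the right wire
does not cover $\ell$. Hence $\ell<p_i[\xi_j]<r$, and adding both children to $K$
preserves (F1)--(F3). This completes the induction.

The final frame has level $12m$. In each tree, $K$ contains the leaf determined by
$(\xi_1,\ldots,\xi_m)$. A leaf owns no wires, so Lemma~\ref{lem:frame}(c) shows that this
leaf has load at least $12m+2$. It is therefore not rejecting, and the assignment
satisfies every constraint.
\end{proof}

\subsection{Hardness of path-width}

\begin{proposition}\label{prop:reduction}
Given a table system of size $s$ with $m$ variables and an integer $q\geq6$, one can
construct a graph $G$ with $O(sq3^{48m/q})$ vertices and a tree-decomposition of $G$ of
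width at most $2q+3$, such that the system is satisfiable if and only if
$\pw(G)\leq48m+1$. The construction takes time polynomial in $sq3^{48m/q}$.
\end{proposition}

\begin{proof}
Make the system spaced, so that it has $2m$ variables, and form its network. Let $G$ be
the graph of Lemma~\ref{lem:realize} with $W=48m+2$. The equivalence follows from that
lemma and Propositions~\ref{prop:complete} and~\ref{prop:sound}. There are $O(s)$ items
and wires, so Lemma~\ref{lem:tower} gives the bounds on size and time.

To decompose the wire graph, join the roots of the decision trees to one new node. Give
the new node the two vertices of $H$ as its bag, and give each other node $t$ the bag
$Q_t$. The bags containing a vertex of any wire form a subtree. If $v$ is a tip of $t$,
then $Q_v\subseteq Q_t$, so every edge lies in a bag. A node belongs to its own wires, of
weight at most $12$, and to other wires of weight at most $4$. Hence the bags have size at
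most $16\leq2q+4$.

The graph $T^v$ has vertices only when $v$ is a tip or a rejecting leaf, and then
$\abs{Q_v}\leq4$. Add $Q_v$ to every bag of its decomposition from Lemma~\ref{lem:tower},
and attach the result to a bag containing $Q_v$. The new bags also have size at most
$2q+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Consider the problem of finding a clique of size $r\geq3$ in a graph with $N\geq r$
vertices. Name its vertices by distinct strings of $b=\lceil\log_2N\rceil$ bits. For each
ordered pair of distinct $i,j\in\{1,\ldots,r\}$, introduce strings $y_{i,j}$ and $z_{i,j}$
of $b$ variables each. For each $i$, order $\{1,\ldots,r\}\setminus\{i\}$ cyclically, and
write $j^+$ for the successor of $j$. Impose the following constraints:
\begin{itemize}
\item for all $i\neq j$, the equalities $y_{i,j}=z_{i,j}=z_{i,j^+}$;
\item for all $i<j$, the condition that $y_{i,j}$ and $y_{j,i}$ name adjacent vertices.
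\end{itemize}
Every variable lies in exactly two scopes. The first constraints say that $y_{i,j}$
depends only on $i$, so the system is satisfiable exactly when the clique exists. It has
$m\leq2r^2b$ variables and size $O(r^2N^3)$. Apply Proposition~\ref{prop:reduction} with
$q=r^2$. Since $3^{48m/q}\leq3^{96b}=N^{O(1)}$, this is a polynomial-time reduction, and
the new parameter is $k=2r^2+3$. This proves W[1]-hardness.

Now suppose that an algorithm runs in time $f(k)n^{g(k)}$ with $g(k)=o(k)$. Take a formula
with $N$ variables as in Proposition~\ref{prop:eth}. Form a table system with one variable
for each occurrence of a variable in the formula. It has one constraint for each clause,
and one constraint equating the occurrences of each original variable. Then $m\leq3N$ and
$s=O(N)$. For fixed $q\geq6$, Proposition~\ref{prop:reduction} and the assumed algorithm
decide satisfiability in time
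\[
 2^{CN(g(2q+3)+1)/q}\,N^{O_q(1)},
\]
where $C$ is an absolute constant. As $q$ grows, the coefficient of $N$ in the exponent
tends to zero. By Proposition~\ref{prop:eth}, the Exponential Time Hypothesis fails.
\end{proof}

\subsection{Hardness of linear rank-width}

Let $G^\circ$ be obtained from $G$ by replacing every edge with two paths of length two,
and attaching a pendant vertex to every original vertex. The next lemma is Kashyap's
reduction from graph path-width to matroid path-width, stated for a fundamental graph. We
include a short proof.

\begin{lemma}[Kashyap \cite{Kashyap2008}]\label{lem:kashyap}
If $G$ has at least one vertex, then $\lrw(G^\circ)=\pw(G)+1$.
\end{lemma}

\begin{proof}
Let $(e_v)_{v\in V(G)}$ be the standard basis of $\Ftwo^{V(G)}$. Then $G^\circ$ is a
fundamental graph of the family consisting of two copies of each $e_v$ and two copies of
$e_u+e_v$ for each edge $uv$. Given an order of this family, let $L_i$ be the span of its
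first $i$ members and $R_i$ the span of the others. By Proposition~\ref{prop:fundamental},
the corresponding cut-rank is $\dim(L_i\cap R_i)$.

Take an optimal interval model of $G$. Assign to each vector a point whose bag contains
its support, and sort the vectors by these points. A vertex that occurs in supports on
both sides of the $i$th cut belongs to the bag assigned to the $i$th vector. So
$L_i\cap R_i$ is supported in that bag, and $\lrw(G^\circ)\leq\theta(G)$.

Conversely, take an optimal order and put $I_v=\{i:e_v\in L_i\cap R_i\}$. This is an
interval, and it is nonempty because $e_v$ occurs twice. Each $i$ lies in at most
$\lrw(G^\circ)$ of these intervals. Suppose that $uv$ is an edge and that
$p=\max I_u<\min I_v$. Then $L_p$ contains $e_u$ but not $e_v$, while $R_{p+1}$ contains
$e_v$ but not $e_u$. Neither space contains $e_u+e_v$. Both copies of this vector would
then be in position $p+1$, which is impossible. So the intervals form a model of $G$, and
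$\theta(G)\leq\lrw(G^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lrw}]
Let an $n$-vertex graph $G$ be given with a tree-decomposition of width at most $k$, where
$k\geq2$. The graph $G^\circ$ is bipartite and has at most $2(k+1)n$ vertices. Adding one
bag of size at most three for each new vertex gives a tree-decomposition of $G^\circ$ of
width at most $k$. As noted in Section~\ref{sec:prelim}, this yields a rank-decomposition
of width at most $k+1$. Both assertions now follow from Theorem~\ref{thm:pw} and
Lemma~\ref{lem:kashyap}.
\end{proof}

\section{Rank-width of circle graphs}\label{sec:circle}

A \emph{circle graph} is the intersection graph of a family of chords of a circle. We use
Bouchet's description of its isotropic system in terms of a $4$-regular graph
\cite{Bouchet1987,Bouchet1988}, which is recalled in the first half of the proof.

\begin{proposition}\label{prop:circle}
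Given a connected cubic graph $G$, one can construct in polynomial time a circle graph $C$
with $V(C)=E(G)$ and $\rho_C=\mu_G$.
\end{proposition}

\begin{proof}
Let $F$ be the line graph of $G$, and let $n=\abs{V(F)}$. The graph $F$ is connected and
$4$-regular, and its edges are partitioned into triangles, one for each vertex of $G$.
Write the vertices of an Euler tour of $F$ around a circle, and join the two visits to
each vertex by a chord. Let $C$ be the resulting circle graph.

At a vertex $v$ of $F$, let $i_1,o_1$ be the edges by which the tour enters and leaves on
its first visit, and let $i_2,o_2$ be those of its second visit. Up to complementation, an
even subset of these four edges is one of
\[
 \varnothing,\qquad\{o_1,i_2\},\qquad\{i_1,o_1\},\qquad\{i_1,i_2\}.
\]
Give these the values $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$, respectively. Doing so at
every vertex defines a linear map $\phi$ from the binary cycle space of $F$ to
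$(\Ftwo^2)^{V(F)}$. The cycle space has dimension $n+1$, and the kernel is
$\{\varnothing,E(F)\}$ because $F$ is connected. So the image has dimension $n$. The
closed trail from the first visit to $v$ to the second has value $(1,0)$ at $v$, value
$(0,1)$ at the neighbors of $v$ in $C$, and value zero elsewhere. These are the $n$
independent rows of $[I\mid A(C)]$, and they therefore span the image.

Fix $X\subseteq V(F)$, and write $\overline X=V(F)\setminus X$. The vectors $(y,yA(C))$
that vanish outside $X$ form a space of dimension $\abs X-\rho_C(X)$. Its preimage $U$
under $\phi$ thus satisfies
\begin{equation}\label{eq:first}
 \dim U=\abs X-\rho_C(X)+1.
\end{equation}

On the other hand, $U$ consists of the members of the cycle space that contain all or none
of the edges at each vertex of $\overline X$. The choice between all and none is constant
on each of the $\kappa(\overline X)$ components of $F[\overline X]$. Every combination of
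choices occurs: the union of the partition triangles meeting one component chooses all on
that component and none on the others. The members that choose none everywhere form the
cycle space of $F[X]$. Hence
\begin{equation}\label{eq:second}
 \dim U=\kappa(\overline X)+\abs{E(F[X])}-\abs X+\kappa(X).
\end{equation}
The triangle of a vertex in $\partial X$ has exactly two edges between $X$ and
$\overline X$, and the other partition triangles have none. Counting degrees gives
$\abs{E(F[X])}=2\abs X-\abs{\partial X}$. Now \eqref{eq:first} and \eqref{eq:second} yield
\[
 \rho_C(X)=\abs{\partial X}-\kappa(X)-\kappa(\overline X)+1=\mu_G(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
It suffices to treat $\alpha>1$. For a connected cubic graph $G$,
Proposition~\ref{prop:circle} and Theorem~\ref{thm:graphic} give a circle graph $C$ with
$\rw(C)=\bw(G)-1$. If $\rw(C)\leq a\leq\alpha\rw(C)$, then
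$\bw(G)\leq a+1\leq\alpha\bw(G)$. The branch-width of an arbitrary cubic graph is the
largest branch-width of a component. The result follows from Theorem~\ref{thm:bonnet}.
\end{proof}

\section{Concluding remarks}

We close with two consequences of the reduction and one question that it leaves open.

First, the hardness persists under a substantial additive error. Replacing every vertex by
a clique of size $p$ multiplies $\theta$ by exactly $p$, by the shrinking argument in the
proof of Lemma~\ref{lem:tower}. It turns a tree-decomposition of width $k$ into one of
width $k'=p(k+1)-1$. For fixed $0<\eta<1$ and $p\geq(k+1)^{1/\eta}$, we have
$(k')^{1-\eta}<p$. So it is W[1]-hard even to find an upper bound on path-width that is
within $k^{1-\eta}$ of the optimum on graphs of tree-width at most $k$. By
Lemma~\ref{lem:kashyap}, the same holds for linear rank-width.

Second, Proposition~\ref{prop:fundamental} transfers Theorem~\ref{thm:lrw} to binary
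matroids. Computing the path-width of a binary matroid, or equivalently the optimal
trellis state complexity of a binary linear code \cite{Kashyap2008}, is W[1]-hard when the
parameter is branch-width.

Finally, we have not determined the best exponent. Our lower bound is linear in $k$, and
we know no algorithm with running time $f(k)n^{O(k)}$ for either problem. Since the answer
is $O(k\log n)$, such an algorithm would follow if path-width at most $w$, or linear
rank-width at most $w$, could be decided in time $2^{O(w)}n^{O(1)}$.

\end{document}
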